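\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\Exp}{{\bf E}}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}
\title{The probability that two random binary quantum measurements are compatible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two independent random binary quantum measurements are jointly measurable
with a probability that we compute, in every dimension, as an explicit
pfaffian. For uniformly random qubit measurements the probability of
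incompatibility is $2/5-8\pi^2/525$, which disproves the conjectured value
$1/4$. In large dimension we find the exact compatibility threshold, and the
exact exponential rate below it.
\end{abstract}

\section*{Introduction}

Zhang, Xiang, Li-Jost and Fei \cite{ZXLF} and Heinosaari, Jivulescu and
Nechita \cite{HJN} asked how likely two independent random quantum
measurements are to be compatible. This is the counterpart for measurements
of the separability probability problem for states. A binary measurement on
$\C^n$ is given by an \emph{effect}, a Hermitian matrix $E$ with
$0\le E\le 1$. Two effects $E,F$ are \emph{compatible}, or jointly
measurable, if some Hermitian $J$ satisfies
\[
J\ge0,\qquad J\ge E+F-1,\qquad J\le E,\qquad J\le F.
\]
By \cite{WPF}, the incompatible pairs are exactly those that can be used to
violate the CHSH inequality. The standard random model \cite{HJN} gives
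$(E,F)$ a density proportional to
\begin{equation}\label{eq:model}
\det(E)^{a_1}\det(1-E)^{a_2}\det(F)^{b_1}\det(1-F)^{b_2},
\tag{$*$}
\end{equation}
where $a_1,a_2,b_1,b_2$ are nonnegative integers. If all four vanish, this is
the uniform measure. If all four equal $k$, it is the measure induced by an
ancilla of dimension $n+k$. We write $P_n$ for the probability of
compatibility.

For uniform qubit effects conditioned to have trace $1$, the probability of
incompatibility is $3/5$ \cite{ZXLF}. The same paper conjectured, on
numerical evidence, that without the conditioning it is $1/4$, and asked for
estimates in higher dimension. For large $n$, sufficient conditions for
compatibility were given in \cite{HJN}. Bluhm, Lancien and Nechita \cite{BLN}
used incompatibility witnesses and free probability to obtain estimates that
are sharp up to constant factors in certain regimes. To our knowledge, $P_n$
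was not known for any $n\ge2$.

Theorem \ref{thm:main} below gives $P_n$ for all $n$ and all values of the
four parameters. In the uniform case we obtain
\[
P_2=\frac35+\frac{8\pi^2}{525},\qquad
P_3=\frac{16}{49}+\frac{36\pi^2}{2695},\qquad
\lim_{n\to\infty}P_n^{1/n^2}=\frac{128}{81\sqrt3}.
\]
Thus $1-P_2=0.249606\ldots$, and the conjecture is false. For induced
measures, Theorem \ref{thm:asymp} shows that compatibility sets in at ancilla
dimension $(1+1/\sqrt2)n$, through a phase transition of third order.

Section 1 restates the criterion of \cite{WPF} as the absence of negative
eigenvalues of a certain non-Hermitian matrix $T$. In Section 2 we show that
the expected characters of $T$ are pfaffians, and in Section 3 we deduce that
the eigenvalue distribution of $T$ is built from those in dimensions $1$ and
$2$. Dimension $2$ is worked out in Section 4. Section 5 combines these
results into the formula for $P_n$, and Section 6 treats large $n$.

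\section{Compatibility and the cross-ratio}

Throughout we may assume $0<E,F<1$. Put $E_1=E$, $E_2=1-E$, $F_1=F$,
$F_2=1-F$ and $Z=E+F-1$, and define
\[
T=F_1E_2^{-1}F_2E_1^{-1},\qquad p(t)=\det(E_1E_2)\det(t-T).
\]
Thus $T$ is a cross-ratio of the four matrices $0,Z,E,F$.

We use the following result of Wolf, P\'erez-Garc\'ia and Fern\'andez
\cite[Proposition 2]{WPF}: the effects $E,F$ are compatible if and only if
\[
M(\phi)=\begin{pmatrix}E-c^2Z&-csZ\\-csZ&F-s^2Z\end{pmatrix},
\qquad c=\cos\phi,\quad s=\sin\phi,
\]
is positive semidefinite for every $\phi$.

\begin{lem}\label{lem:crit}
The coefficients of $p$ are real polynomial functions of $(E,F)$, and
\[
p(1)=\det(E-F)\det(1-E-F).
\]
The pair $(E,F)$ lies in the interior of the set of compatible pairs if and
only if $T$ has no eigenvalue in $(-\infty,0)$.
\end{lem}

\begin{proof}
By Sylvester's determinant identity, and since $E-Z=F_2$ and $F-Z=E_2$,
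\begin{align*}
\det M(\phi)&=\det(EF)\det\bigl(1-Z(c^2E^{-1}+s^2F^{-1})\bigr)\\
&=\det(E_1F_1)\det(c^2F_2E_1^{-1}+s^2E_2F_1^{-1})
=\det(E_1E_2)\det(s^2+c^2T).
\end{align*}
This gives the first claim. Putting $s^2=1-c^2$ and comparing coefficients of
$c^{2n}$ gives $p(1)$.

The matrix $M(0)$ is positive definite, and $T$ is invertible. So $T$ has no
negative eigenvalue if and only if $M(\phi)>0$ for all $\phi$. This is an
open condition which implies compatibility. Conversely, an interior point of
the compatible set is a strict convex combination of a compatible pair and
$(1/2,1/2)$. Since $M(\phi)$ is affine in $(E,F)$ and equals $1/2$ at the
latter point, it is positive definite at every interior point.
\end{proof}

The compatible set is convex, so its boundary has measure zero. Hence $P_n$
is the probability that $T$ has no negative eigenvalue.

\begin{cor}\label{cor:definite}
If $E-F$ is definite, all eigenvalues of $T$ are real and positive.
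\end{cor}

\begin{proof}
For invertible $Z$,
\[
t-T=F_1E_2^{-1}Z\bigl[(t-1)(Z^{-1}-F^{-1})+(E^{-1}-F^{-1})\bigr].
\]
The bracket is a Hermitian pencil which is definite at $t=1$, so it is
singular only for real $t$. By continuity the eigenvalues are real for all
$Z$. Pairs with $E-F$ definite form an open set, and they are compatible: take
$J$ to be the smaller of $E$ and $F$. Now apply Lemma \ref{lem:crit}.
\end{proof}

\section{Expected characters}

For integers $l=(l_1<\dots<l_n)$, let $\pi_l$ be the irreducible rational
representation of $GL_n(\C)$ with character
\[
\chi_l(y)=\det(y_i^{l_j})/\Delta(y),\qquad \Delta(y)=\prod_{i<j}(y_j-y_i).
\]
We write $c_n$ for a positive constant depending only on $n$, not necessarily
the same at each occurrence. The next lemma is a form of the classical matrix
gamma integral.

\begin{lem}\label{lem:gamma}
If $m\in\Z$, $l_1+m\ge0$, and $Y$ has positive definite Hermitian part, then
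\[
\int_{X>0}\pi_l(X)\det(X)^me^{-\tr XY}dX
=c_n\prod_j(l_j+m)!\;\det(Y)^{-m-n}\pi_l(Y^{-1}).
\]
\end{lem}

\begin{proof}
For $Y=1$ the integral commutes with $\pi_l(U(n))$, so it is scalar. Passing
to eigenvalues, its trace is
$c_n\det((l_j+m+i-1)!)=c_n\Delta(l)\prod_j(l_j+m)!$, while
$\dim\pi_l=c_n\Delta(l)$. For $Y>0$ substitute
$X\mapsto Y^{-1/2}XY^{-1/2}$. The general case follows by analytic
continuation.
\end{proof}

If $A$ is an antisymmetric function of two arguments in $\Z\cup\{*\}$, let
$\pf A(l)$ be the pfaffian of its restriction to $l_1,\dots,l_n$, with $*$
appended when $n$ is odd. We abbreviate $\pf A(0,1,\dots,n-1)$ to $\pf A$.

Put $r=\lfloor n/2\rfloor$, and divide $\{1,\dots,n\}$ into the \emph{blocks}
$\{1,2\},\dots,\{2r-1,2r\}$, together with $\{n\}$ if $n$ is odd. We use de
Bruijn's identity \cite{dB} in the following form. Apply a linear functional
$L_2$ in the variables of each block of size $2$, and a linear functional
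$L_1$ in the remaining variable, if there is one. Then Laplace expansion along
the blocks gives
\begin{equation}\label{eq:dB}
\det(g_{l_j}(u_i))\longmapsto r!\pf A(l),
\end{equation}
where $A(l,l')=L_2\bigl(g_l(u)g_{l'}(v)-g_{l'}(u)g_l(v)\bigr)$ and
$A(l,*)=L_1(g_l)$. Here $L_2$ need only be defined on antisymmetric
functions.

Set $a=a_1+a_2$, $b=b_1+b_2$ and $N=2n+a+b$, and define
\begin{align}
\gamma(l)&=(a_1+n-1-l)!\,(a_2+n-1-l)!\,(b_1+l)!\,(b_2+l)!,\notag\\
\omega(l,l')&=\sum_{j\in\Z}(-1)^j\sgn(j)
\binom{N}{2l+b+1-j}\binom{N}{2l'+b+1+j},\label{eq:omega}\\
\omega(l,*)&=\binom{N}{2l+b+1}.\notag
\end{align}
It will be essential that $N,\gamma,\omega$ depend on $n,a_1,a_2$ only
through $n+a_1$ and $n+a_2$.

\begin{thm}\label{thm:char}
There is a normalization of Lebesgue measure $dE\,dF$, depending only on $n$,
such that for $0\le l_1<\dots<l_n\le n-1+\min(a_1,a_2)$,
\[
\int\chi_l(T)\prod_{i=1,2}\det(E_i)^{a_i}\det(F_i)^{b_i}\,dE\,dF
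=\frac{\prod_{j}\gamma(l_j)}{\prod_{j=0}^{n-1}(N+j)!}\,\pf\omega(l).
\]
Moreover,
\begin{equation}\label{eq:box}
\pf\omega=\prod_{j=0}^{n-1}\frac{j!\,(N+j)!}{(n+a+j)!\,(n+b+j)!}.
\end{equation}
\end{thm}

\begin{proof}
Call the integral $\mathcal I$. Let $E_1,E_2,F_1,F_2$ range independently
over all positive definite matrices, multiply the integrand by
$e^{-\tr(E_1+E_2+F_1+F_2)}$, and let $h(X)$ be the integral of the result over
the fibre $E_1+E_2-F_1-F_2=X$.

By the bounds on $l$, the entries of $\pi_l(F_i)\det(F_i)^{b_i}$ and
$\pi_l(E_i^{-1})\det(E_i)^{a_i}$ are polynomials. So $h$ is a finite sum of
convolutions of four functions in $L^1\cap L^\infty$. In particular $h$ is
continuous, its Fourier transform is integrable, and
$h(0)=c_n\int\hat h(W)dW$.

On the fibre $X=0$ put $S=E_1+E_2$, and replace each of the four matrices $H$
by $S^{-1/2}HS^{-1/2}$. This conjugates $T$ and contributes a Jacobian
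$\det(S)^{2n}$. Hence
\[
h(0)=c_n\mathcal I\int_{S>0}\det(S)^Ne^{-2\tr S}dS
=c_n2^{-nN}\mathcal I\prod_{j=0}^{n-1}(N+j)!.
\]
On the other hand, Lemma \ref{lem:gamma}, applied to $\pi_l$ and to its dual,
gives
\[
\hat h(W)=c_n\prod_j\gamma(l_j)\,
\frac{\chi_l(U^2)}{\det(1+iW)^{a+2n}\det(1-iW)^{b+2n}},
\qquad U=\frac{1+iW}{1-iW}.
\]
Haar probability measure on $U(n)$ is $dU=c_n\det(1+W^2)^{-n}dW$, and
$1+U^{\pm1}=2(1\mp iW)^{-1}$. Therefore
$\int\hat h=c_n2^{-nN}\mathcal J\prod_j\gamma(l_j)$, where
\[
\mathcal J=\int_{U(n)}\det(1+U^{-1})^{a+n}\det(1+U)^{b+n}\chi_l(U^2)\,dU.
\]
For $l=(0,\dots,n-1)$ this is Morris's integral \cite[Chapter 4]{Forrester},
whose value is the right side of \eqref{eq:box}. It remains to show that
$\mathcal J=\pf\omega(l)$.

Write $\CT$ for the constant term, and let
$g_l(u)=u^{2l+b+1}(1+u^{-1})^N$. Weyl's integration formula gives
\[
\mathcal J=\frac1{n!}\CT\Bigl[\det(g_{l_j}(u_i))
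\prod_{i<j}\frac{u_i-u_j}{u_i+u_j}\Bigr].
\]
By Schur's identity \cite[III.8]{Macdonald}, the product is the pfaffian of
$(u_i-u_j)/(u_i+u_j)$, bordered by a column of $1$'s if $n$ is odd. The
determinant is antisymmetric and divisible by every $u_i+u_j$. So each of the
$n!/(2^rr!)$ terms of the pfaffian contributes a Laurent polynomial, and these
all have the same constant term. Now \eqref{eq:dB} shows that
$\mathcal J=\pf A(l)$, where $A(l,*)=\CT g_l=\omega(l,*)$ and
\[
A(l,l')=\frac12\CT\Bigl[\frac{u-v}{u+v}
\bigl(g_l(u)g_{l'}(v)-g_{l'}(u)g_l(v)\bigr)\Bigr].
\]
Since $(u+v)\sum_j\sgn(j)(-v/u)^j=u-v$ as formal series, we may replace the
fraction by this sum. We obtain $A=\omega$.
\end{proof}

We keep this normalization of $dE\,dF$ from now on. The total volume is then
$1$ for $n=1$, and $20/(4!\,5!)=1/144$ for $n=2$.

\begin{rem}
The product \eqref{eq:box} is MacMahon's count of plane partitions in an
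$n\times(n+a)\times(n+b)$ box. The use of Schur's and de Bruijn's identities
to handle $\Delta(u)^2/\Delta(u^2)$ is familiar from the Bures ensemble and
the Kontsevich model; see \cite{FK,BW}.
\end{rem}

\section{The law of the eigenvalues}

The eigenvalues of $T$ have heavy tails, and only finitely many characters
are covered by Theorem \ref{thm:char}. We therefore work with the polynomial
$p$, whose coefficients are bounded.

Let $\mu_d^{(m)}$ be the image under $(E,F)\mapsto p$ of the unnormalized
measure \eqref{eq:model} in dimension $d$, with $a_i$ replaced by $a_i+m$.
Thus $\mu_d^{(m)}=\lc(p)^m\mu_d^{(0)}$, where $\lc$ is the leading
coefficient. To each block $B$ attach a polynomial $p_B$ of degree $|B|$,
with roots $y_i$, $i\in B$. Put
\[
d\mu=\prod_Bd\mu_{|B|}^{(n-|B|)}(p_B),\qquad
\Delta'(y)=\prod_{\substack{i<j\\ \text{in different blocks}}}(y_j-y_i).
\]

\begin{thm}\label{thm:law}
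For any bounded measurable symmetric function $f$ of the eigenvalues of $T$,
\[
\Exp f=\frac1{\mathcal Z}\int f(y)\Delta'(y)\,d\mu,\qquad
\mathcal Z=\frac{r!\,\pf\omega}{N!^n(N+1)^r}\prod_{l=0}^{n-1}\gamma(l).
\]
\end{thm}

\begin{proof}
Up to sign, $\Delta'(y)\prod_B\lc(p_B)^{n-|B|}$ is the product of the
pairwise resultants of the $p_B$. So $\Delta'\,d\mu$ is a finite real signed
measure with compact support. Let $\nu$ be its image under
$(p_B)\mapsto\prod_Bp_B$.

The homogeneous polynomials of degree $m$ in the coefficients of $p$ are
spanned by the functions
\[
\Psi=\lc(p)^m\chi_l(y),\qquad 0\le l_1<\dots<l_n\le n-1+m.
\]
Indeed, a product of $m$ elementary symmetric functions is a combination of
Schur functions with at most $m$ columns. Let $\gamma_m,\omega_m$ denote
$\gamma,\omega$ with $a_i$ replaced by $a_i+m$. Theorem \ref{thm:char} gives
\[
\int\Psi\,d\mu_n^{(0)}
=\frac{\pf\omega_m(l)\prod_j\gamma_m(l_j)}{\prod_{j=0}^{n-1}(N+2m+j)!}.
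\]
Next, $\chi_l\Delta'=\det(y_i^{l_j})/\prod_{i\le r}(y_{2i}-y_{2i-1})$. Apply
\eqref{eq:dB}, and evaluate the entries by Theorem \ref{thm:char} in
dimensions $2$ and $1$. Because of the shifts $n-|B|$, the same functions
$\gamma_m$ and $\omega_m$ appear, and
\[
\int\Psi\,d\nu
=\frac{r!\pf\omega_m(l)\prod_j\gamma_m(l_j)}
{\prod_{j=0}^{n-1}(N+2m+\bar\jmath)!},\qquad \bar\jmath=j\bmod2.
\]
Taking $m=0$ shows that $\nu$ has total mass $\mathcal Z$.

For $j\ge2$ we have
\[
\frac{(N+2m+\bar\jmath)!}{(N+2m+j)!}
=\int_0^1x^{2m}\,
\frac{x^{N+\bar\jmath}(1-x)^{j-\bar\jmath-1}}{(j-\bar\jmath-1)!}\,dx.
\]
Multiplying these identities, we find a finite measure $\beta$ on $(0,1]$,
independent of $m$ and $l$, such that
$\int\Psi\,d\mu_n^{(0)}=\int x^m d\beta\int\Psi\,d\nu$. Hence $\mu_n^{(0)}$
has the same moments as the image of $\beta\times\nu$ under
$(x,p)\mapsto xp$. Both measures have compact support, so they are equal.
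Since $xp$ and $p$ have the same roots, the theorem follows.
\end{proof}

One more application of \eqref{eq:dB} gives the following.

\begin{cor}\label{cor:mult}
For bounded measurable $g:\C\to\C$, the eigenvalues of $T$ satisfy
\[
\Exp\prod_ig(y_i)=\frac{\pf\omega_g}{\pf\omega},
\]
where, for $l<l'$,
\begin{align*}
\omega_g(l,l')&=\frac{N!\,(N+1)!}{\gamma(l)\gamma(l')}
\int g(y_1)g(y_2)\chi_{(l,l')}(y_1,y_2)\,d\mu_2^{(n-2)},\\
\omega_g(l,*)&=\frac{N!}{\gamma(l)}\int g(y)y^l\,d\mu_1^{(n-1)}.
\end{align*}
For $g=1$ we have $\omega_g=\omega$.
\end{cor}

\begin{rem}
A formula of the same shape holds for the real Ginibre ensemble
\cite{Sinclair}.
\end{rem}

\section{The qubit case}

In this section $E$ and $F$ are $2\times2$. Define
\[
e_i=\det E_i,\quad f_i=\det F_i,\quad
\delta_1=-\det(E-F),\quad\delta_2=-\det(1-E-F),
\]
and put $R=\sqrt{e_1e_2}$, $S=\sqrt{f_1f_2}$, $D=\delta_1\delta_2$. By Lemma
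\ref{lem:crit},
\begin{equation}\label{eq:quadratic}
p(t)=R^2t^2+(D-R^2-S^2)t+S^2.
\end{equation}
So both roots are positive if $D\le(R-S)^2$, both are negative if
$D\ge(R+S)^2$, and they are nonreal otherwise. This recovers the known
criterion for qubit effects \cite{BS,SRH,YLLO}.

Let $\Sigma$ be the simplex of positive sextuples
$(e_1,e_2,f_1,f_2,\delta_1,\delta_2)$ with sum $1$.

\begin{lem}\label{lem:simplex}
The image of $dE\,dF$, restricted to $D>(R-S)^2$, is the measure
$de_1\,de_2\,df_1\,df_2\,d\delta_1$ on the part of $\Sigma$ where
$D>(R-S)^2$.
\end{lem}

\begin{proof}
In terms of the Pauli matrices, write $2E=1+x+u\cdot\sigma$ and
$2F=1+z+v\cdot\sigma$, where $|u|<1-|x|$ and $|v|<1-|z|$. Then
\begin{gather*}
4e_{1,2}=(1\pm x)^2-|u|^2,\qquad 4f_{1,2}=(1\pm z)^2-|v|^2,\\
4\delta_{1,2}=|u\mp v|^2-(x\mp z)^2.
\end{gather*}
In particular the six numbers sum to $1$.

Lebesgue measure in $u,v\in\R^3$ induces a constant density in
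$(|u|^2,|v|^2,u\cdot v)$. The range of $(x,z,|u|^2,|v|^2,u\cdot v)$ has
volume $2\bigl(\int_{-1}^1\frac23(1-|x|)^3dx\bigr)^2=2/9$. The change from
these variables to $(e_1,e_2,f_1,f_2,\delta_1)$ is bijective with Jacobian
$1/32$. Hence the range $\mathcal D$ of the latter has volume $1/144$, and the
image of $dE\,dF$ is exactly Lebesgue measure on $\mathcal D$.

Suppose $D>(R-S)^2$ at a point of $\mathcal D$. Then $\delta_1,\delta_2$ are
nonzero and have the same sign. If $\delta_1<0$, then $E-F$ is definite,
contrary to Corollary \ref{cor:definite}. So the point lies in $\Sigma$.

Conversely, we show that every point of $\Sigma$ with $D\ge(R-S)^2>0$ lies in
$\mathcal D$. For fixed $e_i,f_i$, the values of $\delta_1$ that occur in
$\mathcal D$ form an interval. Moving $\delta_1$ in both directions, we may
therefore assume $\sqrt D=|R-S|$. We can then choose real square roots
$m_{12},m_{34},m_{14},m_{23},m_{24},m_{13}$ of
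$e_1,e_2,f_1,f_2,\delta_1,\delta_2$, in that order, which satisfy the
Pl\"ucker relation $m_{13}m_{24}=m_{12}m_{34}+m_{14}m_{23}$. Thus
$m_{ij}=\det(w_i,w_j)$ for some $w_i\in\R^2$. By the Cauchy--Binet formula
$\det\sum_iw_iw_i^t=1$, so after applying an element of $SL_2(\R)$ we have
$\sum_iw_iw_i^t=1$. The effects
\[
E=w_1w_1^t+w_2w_2^t,\qquad F=w_1w_1^t+w_4w_4^t
\]
have the required six determinants.
\end{proof}

For $0\le l<n$, let $Y_l$ be independent random variables distributed as
\[
Y_l=\frac{G(b_1+l+1)\,G(b_2+l+1)}{G(a_1+n-l)\,G(a_2+n-l)},
\]
where each $G(m)$ stands for an independent gamma variable of shape $m$.
Define
\begin{equation}\label{eq:theta}
\epsilon(l,l')=\Exp\sgn(Y_{l'}-Y_l),\qquad
\theta(l,l')=(-1)^{l+l'}\binom N{l+l'+b+1}\epsilon(l,l'),
\end{equation}
and $\theta(l,*)=0$.

\begin{thm}\label{thm:neg}
Let $n\ge2$ and $0\le l<l'<n$. Then
\[
\frac{N!\,(N+1)!}{\gamma(l)\gamma(l')}
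\int_{y_1,y_2<0}\chi_{(l,l')}(y_1,y_2)\,d\mu_2^{(n-2)}=-\theta(l,l').
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:simplex}, we are integrating
$\chi_{(l,l')}\prod_ie_i^{a_i+n-2}f_i^{b_i}$ over the part of $\Sigma$ where
$D>(R+S)^2$. The condition is homogeneous, and the integrand is homogeneous
of degree $N-4$. So $(N+1)!$ times the integral is the corresponding integral
over $(0,\infty)^6$ with weight $\exp(-\sum_i(e_i+f_i+\delta_i))$.

We integrate over $\delta_1,\delta_2$ first. Under this weight, $D$ has
density
\begin{equation}\label{eq:kappa}
\kappa(D)=\int_\R e^{-2\sqrt D\cosh t}\,dt.
\end{equation}
Write $D=(R+Se^\eta)(R+Se^{-\eta})$ with $\eta>0$, and put $j=l'-l$. The
roots of \eqref{eq:quadratic} are $-(S/R)e^{\pm\eta}$, so
\[
\chi_{(l,l')}=(-S/R)^{l+l'-1}\frac{\sinh j\eta}{\sinh\eta},\qquad
dD=2RS\sinh\eta\,d\eta.
\]
A shift of $t$ shows that
$\kappa(D)=\int e^{-2R\cosh t-2S\cosh(\eta-t)}dt$. Hence
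\begin{multline*}
\int_{D>(R+S)^2}\chi_{(l,l')}\kappa(D)\,dD
=(-1)^{l+l'-1}R^{2-l-l'}S^{l+l'}\\
\times\iint_{\R^2}\sgn(t+t')\,e^{j(t+t')-2R\cosh t-2S\cosh t'}dt\,dt'.
\end{multline*}
Apart from $\sgn(t+t')$, the remaining integrand is now a function of
$(e_1,e_2,t)$ times a function of $(f_1,f_2,t')$. The second factor is the
measure
\[
f_1^{b_1}f_2^{b_2}S^{l+l'}e^{jt'-f_1-f_2-2S\cosh t'}df_1\,df_2\,dt'.
\]
Put $f_{1,2}=Se^{\pm s}$, $\xi_\pm=t'\pm s$ and $m=l+l'+b+1$, and integrate
over $S$. Since $2\cosh s+2\cosh t'=4\cosh(\xi_+/2)\cosh(\xi_-/2)$, we obtain
\[
m!\prod_\pm\frac{e^{(j\pm(b_1-b_2))\xi_\pm/2}}
{(2\cosh(\xi_\pm/2))^{m+1}}\,d\xi_\pm.
\]
By the beta integral this has total mass
$\prod_i(b_i+l)!\,(b_i+l')!/m!$. After normalization, $e^{\xi_+}$ and
$e^{\xi_-}$ are independent and distributed as
\[
\frac{G(b_1+l'+1)}{G(b_2+l+1)}\qquad\text{and}\qquad
\frac{G(b_2+l'+1)}{G(b_1+l+1)},
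\]
and their product is $e^{2t'}$.

The first factor has the same form, with $(b_1,b_2,l,l')$ replaced by
$(a_1,a_2,n-1-l',n-1-l)$, and so with $m$ replaced by $N-m$. Together the two
factors have mass $\gamma(l)\gamma(l')/(m!\,(N-m)!)$, and $e^{2(t+t')}$ is
distributed as $Y_{l'}/Y_l$. This gives the stated formula.
\end{proof}

For Section 6 we also need the following bound. Put $q(y)=1+|y|+|1-y|$.

\begin{lem}\label{lem:bound}
In dimension $1$ or $2$, if $p$ has no negative root, then
\[
\lc(p)\prod_i2q(y_i)\le1.
\]
\end{lem}

\begin{proof}
If the roots are nonreal, the six determinants lie in $\Sigma$. The
arithmetic-geometric mean inequality then gives
$Rq(y_i)=R+S+\sqrt D\le1/2$.

For $y>0$ we have $q(y)=2\max(1,y)$. In dimension $1$ the claim is just
$E_1E_2,F_1F_2\le1/4$. In dimension $2$ we have $R^2\le1/16$ and
$R^2y_1y_2=S^2\le1/16$, so it remains to prove $R^2y_i\le1/16$. The numbers
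$R^2y_i$ are the roots of $t^2-(R^2+S^2-D)t+R^2S^2$, and the larger one
increases with $-D$. Fix the spectra of $E$ and $F$. Then $R$, $S$ and
$\delta_1+\delta_2$ are fixed, and
\[
-4D=(u\cdot v-xz)^2-(\delta_1+\delta_2)^2
\]
is convex in $u\cdot v$. Its maximum is therefore attained when $E$ and $F$
commute. In that case $R^2y_i$ is a product of two numbers of the form
$t(1-t)$ with $0<t<1$.
\end{proof}

\section{The compatibility probability}

\begin{thm}\label{thm:main}
For every $n\ge1$ and all nonnegative integers $a_1,a_2,b_1,b_2$, the
probability that a pair of effects with density \eqref{eq:model} is compatible
is
\[
P_n=\pf(\omega+\theta)\prod_{j=0}^{n-1}
\frac{(n+a+j)!\,(n+b+j)!}{j!\,(N+j)!}.
\]
Here $\omega$ and $\theta$ are given by \eqref{eq:omega} and
\eqref{eq:theta}, and the pfaffian is indexed by $0,\dots,n-1$, followed by
$*$ if $n$ is odd. In particular, $P_n$ is a polynomial in $\pi^2$ of degree at
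most $n/2$ with rational coefficients.
\end{thm}

\begin{proof}
Apply Corollary \ref{cor:mult} with $g$ the indicator function of
$\C\setminus(-\infty,0)$. In dimension $1$ the root is always positive, and in
dimension $2$ negative roots occur in pairs. So Theorem \ref{thm:neg} gives
$\omega_g=\omega+\theta$, and the formula follows from Lemma \ref{lem:crit}
and \eqref{eq:box}.

To evaluate $\epsilon$, let $\varphi_l(t)=\Exp Y_l^{it}$. Since
$\Exp G(m)^{it}=\Gamma(m+it)/\Gamma(m)$, the function $\varphi_l$ is
$(\pi t/\sinh\pi t)^2$ times a polynomial in $it$ with rational coefficients.
Therefore
\[
\epsilon(l,l')=\frac1\pi\int_\R
\im\bigl(\varphi_{l'}(t)\varphi_l(-t)\bigr)\frac{dt}t
\]
is a rational linear combination of the numbers
\[
\mathsf m_j=\frac1\pi\int_\R t^{2j}\Bigl(\frac{\pi t}{\sinh\pi t}\Bigr)^4dt
=\frac{(2j+4)!}{3\cdot2^{2j+1}}\,
\frac{\zeta(2j+2)-\zeta(2j+4)}{\pi^{2j+2}}.
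\]
The evaluation uses $\sinh^{-4}x=\frac83\sum_{i\ge1}(i^3-i)e^{-2ix}$ for
$x>0$, where $i$ is an integer index. Each $\mathsf m_j$ lies in
$\mathbb Q+\mathbb Q\pi^2$.
\end{proof}

\begin{cor}\label{cor:small}
For the uniform measure,
\[
P_2=\frac35+\frac{8\pi^2}{525}=0.750393\ldots,\qquad
P_3=\frac{16}{49}+\frac{36\pi^2}{2695}=0.4583\ldots.
\]
\end{cor}

\begin{proof}
We have
\[
\mathsf m_0=\tfrac23-\tfrac{2\pi^2}{45},\quad
\mathsf m_1=\tfrac13-\tfrac{2\pi^2}{63},\quad
\mathsf m_2=\tfrac49-\tfrac{2\pi^2}{45},\quad
\mathsf m_3=1-\tfrac{10\pi^2}{99}.
\]
For $n=2$, the polynomial part of $\varphi_1(t)\varphi_0(-t)$ is $(1+it)^4$.
So $\epsilon(0,1)=4(\mathsf m_0-\mathsf m_1)=4/3-16\pi^2/315$, and
$P_2=(20-6\epsilon(0,1))/20$.

For $n=3$ we have $\omega(0,1)=\omega(1,2)=105$ and $\omega(0,2)=14$, and the
border is $(6,20,6)$. Also
\begin{align*}
\epsilon(0,1)=\epsilon(1,2)
&=3\mathsf m_0+\tfrac92\mathsf m_1-\tfrac32\mathsf m_3
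=2-\tfrac{48\pi^2}{385},\\
\epsilon(0,2)
&=6\mathsf m_0-\tfrac{45}2\mathsf m_1+\tfrac{45}4\mathsf m_2-\tfrac34\mathsf m_3
=\tfrac34+\tfrac{9\pi^2}{385}.
\end{align*}
Thus $P_3=(980-180\epsilon(0,1)-400\epsilon(0,2))/980$.
\end{proof}

\begin{rem}
In the normalization of \cite{ZXLF}, our value for the volume of the
incompatible qubit pairs is $1.0948\ldots$, whereas the numerical value
reported there is $1.09662$. So we record a check that uses only Lemma
\ref{lem:simplex} and the qubit criterion. Put $h,g=\sqrt{e_1}\pm\sqrt{e_2}$
and $h',g'=\sqrt{f_1}\pm\sqrt{f_2}$. Integrating over $\delta_1$ gives
\[
1-P_2=144\int(h^2-g^2)(h'^2-g'^2)\sqrt{(1-h^2-h'^2)(1-g^2-g'^2)},
\]
taken over $0<g<h$, $0<g'<h'$, $h^2+h'^2<1$. Expanding
$\sqrt{1-g^2-g'^2}$, we find
\[
1-P_2=\frac{256}{105}\sum_{m\ge0}\frac{(-1/2)_m}{(11/2)_m}
\sum_{i+j=m}\frac{(i+1)(j+1)}{(2i+1)(2i+3)(2j+1)(2j+3)},
\]
where $(x)_m$ is the rising factorial. All terms with $m\ge1$ are negative,
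and the terms with $m\le2$ already sum to $0.24992\ldots<1/4$.
\end{rem}

\section{Large dimension}

We now let all four parameters equal $k=k(n)$. Write $\ell(x)=x^2\log x$,
with $\ell(0)=0$, and put
\begin{multline*}
I(\alpha)=\tfrac12\ell(3+4\alpha)+\ell(1+2\alpha)-\ell(\alpha)
-2\ell(1+\alpha)\\
-\ell(2+3\alpha)-(3+8\alpha+6\alpha^2)\log2.
\end{multline*}

\begin{thm}\label{thm:asymp}
Suppose $n\to\infty$ and $k/n\to\alpha\in[0,\infty)$.
\begin{enumerate}
\item[(i)] If $\alpha\le1/\sqrt2$, then $n^{-2}\log P_n\to-I(\alpha)$. The
function $I$ is positive on $[0,1/\sqrt2)$ and has a zero of order three at
$1/\sqrt2$. Also $e^{-I(0)}=128/(81\sqrt3)$.
\item[(ii)] If $\alpha>1/\sqrt2$, then $P_n\to1$.
\end{enumerate}
\end{thm}

Part (i) rests on an equilibrium problem. The functions
\[
d(y,y')=\frac{|y-y'|}{q(y)q(y')},\qquad w(y)=\frac{|y|}{4q(y)^2}
\]
extend continuously to the Riemann sphere and are at most $1$. For a
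probability measure $m$ on the sphere, let
\[
\mathcal E(m)=\frac12\iint\log d(y,y')\,dm(y)\,dm(y')+\alpha\int\log w\,dm,
\]
where the second term is omitted if $\alpha=0$. Put $\tau=1+2\alpha$.

\begin{lem}\label{lem:energy}
For $0\le\alpha\le1/\sqrt2$, the maximum of $\mathcal E$ is
\[
\mathcal E_*=-\tau+(2+3\alpha)^2\log\frac{2+3\alpha}{2\tau}
-\alpha^2\log\frac\alpha{8\tau}.
\]
It is approached by conjugation-invariant measures with bounded density and
compact support in $\C\setminus\R$.
\end{lem}

\begin{proof}
Put $y=(z+z^{-1})^2/4$. This is the quotient map for the group $V$ of
rotations $z\mapsto\pm z^{\pm1}$, and $q(y)=(1+|z|^2)^2/(2|z|^2)$. In terms of
the chordal distance $[z,z']=|z-z'|/\sqrt{(1+|z|^2)(1+|z'|^2)}$, we find
\[
d(y,y')=\prod_{g\in V}[z,gz'],\qquad
w(y)=\prod_{c\in C}[z,c]^2,\qquad C=\{0,i,\infty,-i\}.
\]
Lift $m$ to a $V$-invariant probability measure, and let
$U_m(z)=\int\log[z,z']\,dm(z')$. Then
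$\mathcal E(m)=2\int U_m\,dm+2\alpha\sum_cU_m(c)$.

This is the problem of four point charges on a sphere. As in \cite{BDSW}, the
solution is uniform outside caps around the charges; we verify this directly.
Let $\lambda$ be the uniform probability measure, so that $U_\lambda=-1/2$.
Let $B_c=\{z:[z,c]^2<A\}$, where $A=\alpha/(2\tau)$; this cap has measure
$A$. The points of $C$ are equally spaced on a great circle. So the caps are
disjoint exactly when $A\le\sin^2(\pi/8)$, that is, when
$\alpha\le1/\sqrt2$. Let $m$ be $\tau\lambda$ restricted to the complement of
the caps.

Fix $c$, and write $s=[z,c]^2$. The mean of $\log[z,z']$ over the circle
$[z',c]^2=s'$ is $\frac12\log\bigl(\max(s,s')(1-\min(s,s'))\bigr)$. Hence the
function
\[
\psi_c(z)=A\log[z,c]-\int_{B_c}\log[z,z']\,d\lambda(z')
\]
equals $\psi=\frac12(A+(1-A)\log(1-A))$ outside $B_c$. Inside $B_c$,
\[
\psi_c(z)-\psi=\frac12\int_s^A\log\frac{s(1-s')}{s'(1-s)}\,ds'\le0.
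\]
It follows that
\[
W:=U_m+\frac\alpha2\sum_c\log[\,\cdot\,,c]
=\tau\Bigl(-\frac12+\sum_c\psi_c\Bigr)
\le W_0:=\tau\Bigl(-\frac12+4\psi\Bigr),
\]
with equality on the support of $m$. If $\mathcal E(m')$ is finite, then
\[
\mathcal E(m')-\mathcal E(m)=4\int W\,d(m'-m)+2\int U_{m'-m}\,d(m'-m)\le0,
\]
because the kernel $\log[z,z']$ is negative definite on measures of mass zero
\cite{ST}. So $m$ is a maximizer, and $\mathcal E(m)=2W_0+4\alpha U_m(c)$.

The distances from $c$ to the other points of $C$ have product $1/2$, so
\[
U_m(c)=\tau\Bigl(-\frac12-\frac12(A\log A-A)+A\log2+3\psi\Bigr).
\]
Substituting gives $\mathcal E_*$. For the last claim, restrict $m$ to large
conjugation-invariant compact subsets of $\{y\in\C\setminus\R\}$,
renormalize, and use dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}(i)]
By Theorem \ref{thm:law}, $\mathcal ZP_n$ is the integral of $\Delta'\,d\mu$
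over configurations with no negative root. We claim that
\begin{equation}\label{eq:limit}
n^{-2}\log(\mathcal ZP_n)\to\mathcal E_*-\log2.
\end{equation}

For the upper bound, note that $\mu_{|B|}^{(n-|B|)}$ has density
$\lc(p_B)^{n-|B|+2k}\prod_{i\in B}|y_i|^k$ with respect to the image of
$dE\,dF$, which has mass at most $1$. Lemma \ref{lem:bound} therefore gives
\[
\mathcal ZP_n\le2^{-n(n-2)}\sup_y
\prod_{\substack{i<j\\ \text{in different blocks}}}d(y_i,y_j)\prod_iw(y_i)^k.
\]
Replace $\log d$ and $\log w$ by their maxima with $-L$. This increases the
bound and makes both functions continuous. Including the missing pairs
$(i,j)$ then changes the logarithm by $O(Ln)$. Pass to a weakly convergent
subsequence of the empirical measures of maximizing configurations, and let
$L\to\infty$. This proves the upper bound in \eqref{eq:limit}.

For the lower bound, apply Theorem \ref{thm:law} to the event that $T$ has at
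most one real eigenvalue. Since $\det T>0$, this event excludes negative
eigenvalues. On it every block of size $2$ consists of a conjugate pair
$y,\bar y$, so $\Delta'\ge0$.

For such a block, $S=R|y|$ and $\sqrt D=R|1-y|$. By Lemma \ref{lem:simplex}
and homogeneity, as in the proof of Theorem \ref{thm:neg}, the density of $y$
in the upper half-plane under $\mu_2^{(n-2)}$ is
\[
\frac{8|y|^{2k}\im y}{(N+1)!}\int_0^\infty
R^{N+1}\kappa(R^2)\,\kappa(R^2|y|^2)\,\kappa(R^2|1-y|^2)\,dR.
\]
From \eqref{eq:kappa}, $\kappa(x^2)$ is at least a constant multiple of
$e^{-2x}/(1+x)$. So on a compact subset of the upper half-plane the density is
at least a constant multiple of
\[
N^{-3}|y|^{2k}(2q(y))^{-N}=N^{-3}(2q(y))^{-2n}w(y)^{2k}.
\]
Let $m'$ be one of the approximating measures of Lemma \ref{lem:energy}, and
restrict the nonreal roots to its support. If $n$ is odd, restrict the scalar
block to $E,F\in[1/3,2/3]$; its contribution is then $e^{O(n)}$. Apply
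Jensen's inequality, drawing the $r$ roots in the upper half-plane
independently from $2m'$. This gives
\[
\log(\mathcal ZP_n)\ge n^2(\mathcal E(m')-\log2)-o(n^2),
\]
and \eqref{eq:limit} follows.

By \eqref{eq:box} and Stirling's formula, $n^{-2}\log\mathcal Z$ tends to
\[
2\ell(1+\alpha)-2\ell(\alpha)+\tfrac12\ell(2\tau+1)-\tfrac12\ell(2\tau)
-\ell(\tau+1)+\ell(\tau)-2\tau\log(2\tau)-\tau.
\]
Subtracting this from $\mathcal E_*-\log2$ gives $-I(\alpha)$.

Finally, let $\alpha=1/\sqrt2$ and $s=1+\sqrt2$. The numbers $1+\alpha$,
$1+2\alpha$, $2+3\alpha$, $3+4\alpha$ are then $s/\sqrt2$, $s$, $s^2/\sqrt2$,
$s^2$, and substitution shows that $I$, $I'$ and $I''$ vanish there. For all
$\alpha>0$,
\[
I'''(\alpha)=-\frac{4(6\alpha^2+8\alpha+3)}
{\alpha(1+\alpha)(1+2\alpha)(2+3\alpha)(3+4\alpha)}<0.
\]
The remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}(ii)]
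With $A_1=2E-1$ and $A_2=2F-1$, we have
$2M(\phi)=1+X_1\otimes A_1+X_2\otimes A_2$, where
\[
X_1=\begin{pmatrix}s^2&-cs\\-cs&-s^2\end{pmatrix},\qquad
X_2=\begin{pmatrix}-c^2&-cs\\-cs&c^2\end{pmatrix},\qquad
\|X_1\|^2+\|X_2\|^2=1.
\]
The $A_i$ can be realized as the $n\times n$ corners of two independent Haar
conjugates of a traceless self-adjoint involution of size $2(n+k)$
\cite{HJN}.

Collins and Male \cite{CM} proved that independent Haar unitaries, together
with a strongly convergent family of deterministic matrices, converge strongly
to a free family. That is, the norm of each polynomial in them, with matrix
coefficients allowed, converges almost surely to its norm in the reduced free
product. In our case this says
\[
\|X_1\otimes A_1+X_2\otimes A_2\|\to
\|X_1\otimes\Pi J_1\Pi+X_2\otimes\Pi J_2\Pi\|.
\]
Here $\Pi,J_1,J_2$ are free, the $J_i$ are self-adjoint involutions of trace
zero, and $\Pi$ is a projection of trace $\rho=1/(2+2\alpha)$. The norms are
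uniformly Lipschitz in $\phi$, so the convergence is uniform in $\phi$.

We bound the limit by the usual first-letter decomposition of the free product
Hilbert space. Let $Q_0,Q_1,Q_2$ be the projections onto the spans of the
reduced words beginning with $\Pi-\rho$, $J_1$, $J_2$ respectively. They are
mutually orthogonal. The operator $J_i$ exchanges the ranges of $Q_i$ and
$1-Q_i$, and $(1-Q_0)\Pi(1-Q_0)=\rho(1-Q_0)$.

Let $\xi$ be a unit vector in the range of $1\otimes\Pi$, and put
$x_i=\|(1\otimes Q_i)\xi\|^2$. Then $x_1+x_2\le\rho$, so by the
Cauchy--Schwarz inequality
\[
\Bigl|\sum_{i=1,2}\langle\xi,(X_i\otimes J_i)\xi\rangle\Bigr|
\le2\sum_{i=1,2}\|X_i\|\sqrt{x_i(1-x_i)}\le2\sqrt{\rho-\rho^2/2}.
\]
The right side is less than $1$ when $\rho<1-1/\sqrt2$, that is, when
$\alpha>1/\sqrt2$. So with probability tending to $1$, $M(\phi)$ is positive
definite for every $\phi$, and the pair is compatible.
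\end{proof}

\end{document}
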